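\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notations}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\EDS}{\mathbf{EDS}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\la}{\leftarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}

\title{Generalized dendriform algebras, dissections of polygons\\ and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dendriform structures on typed binary trees are governed by extended diassociative semigroups (EDS), which are compatible pairs of set-theoretic solutions of the pentagon equation. We prove that every bijective solution of this equation, of any cardinality, is a quotient of a subsolution of the solution attached to an exact factorization of a group. Neither operation can be omitted, and in fact every semigroup embeds in a bijective solution, and in a nondegenerate EDS. We also classify the finite nondegenerate EDS by exact factorizations, and their finite-dimensional linear versions by Hopf algebras. The main tool is a construction on dissected polygons. Polygons also give an irreducible multiplicative unitary which is neither regular nor manageable.
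\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T30; 16T25; 20M75; 20E08.

\tableofcontents

\section*{Introduction}

A dendriform algebra has two products $\prec$ and $\succ$ whose sum is associative. The free one on one generator is the Hopf algebra of plane binary trees of Loday and Ronco \cite{LR}. When the internal edges of the trees receive types in a set $\Omega$, one obtains families of products, as in matching and family dendriform algebras. Foissy \cite{F1} unified these structures by giving $\Omega$ four products $\la,\ra,\tl,\tr$ and imposing:
\begin{align*}
(x\prec_\alpha y)\prec_\beta z&=x\prec_{\alpha\la\beta}(y\prec_{\alpha\tl\beta}z)+x\prec_{\alpha\ra\beta}(y\succ_{\alpha\tr\beta}z),\\
(x\succ_\alpha y)\prec_\beta z&=x\succ_\alpha(y\prec_\beta z),\\
x\succ_\alpha(y\succ_\beta z)&=(x\succ_{\alpha\tr\beta}y)\succ_{\alpha\ra\beta}z+(x\prec_{\alpha\tl\beta}y)\succ_{\alpha\la\beta}z.
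\end{align*}
He showed that typed trees, with their recursive products, give the free object exactly when $\Omega$ is an extended diassociative semigroup (EDS). They yield a dendriform bialgebra when $\Omega$ is moreover nondegenerate, which means that the maps
\[\varphi_\la(\alpha,\beta)=(\alpha\la\beta,\alpha\tl\beta),\qquad \varphi_\ra(\alpha,\beta)=(\alpha\ra\beta,\alpha\tr\beta)\]
are bijective. The basic problem is therefore to describe the nondegenerate EDS. This has been done in cardinality at most $3$ and for two special families \cite{F1}, and for finite commutative EDS \cite{F2}.

This problem is tied to an older one. The map $s=\varphi_\la$ satisfies the pentagon equation
\[s_{23}s_{13}s_{12}=s_{12}s_{23}.\]
A \emph{bijective solution} is a set $S$ with a bijection $s$ of $S^2$ satisfying this equation. The first component of $s$ is then an associative product on $S$. Up to a flip, bijective solutions are the nondegenerate extended associative semigroups of \cite{F2}, which parametrize the typed versions of associative algebras.

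The classical examples \cite{Za,BS2,KS} come from exact factorizations, also called matched pairs: $\Gamma$ is a group with subgroups $G$ and $H$ such that any $x\in\Gamma$ is uniquely a product $x_Gx_H$, with $x_G\in G$ and $x_H\in H$. The \emph{matched pair solution} on $\Gamma$ is
\[s(x,y)=\big(x\,(x_H^{-1}y)_G,\;x_H^{-1}y\big).\]
Baaj and Skandalis proved a converse for measure spaces, under additional bijectivity assumptions \cite{BS2,BSV}. Colazzo, Jespers and Kubat classified the involutive solutions \cite{CJK}. Colazzo, Okni\'nski and Van Antwerpen then proved that any \emph{finite} bijective solution is the product of a matched pair solution and an identity solution \cite{COV}. For infinite sets, Colazzo and Janssens \cite{CJ} describe the cocommutative solutions which come from Hopf algebras, and point out that no Hopf algebra is attached to a general solution. To our knowledge, no structure theorem covering all infinite solutions was available.

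Our main result is such a theorem, with no hypothesis on the solution.
\begin{itemize}
\item \emph{Every bijective solution of the pentagon equation is a quotient of a subsolution of a matched pair solution} (Theorem \ref{main}). Hence the identities common to all matched pair solutions are exactly the consequences of the pentagon equation and of bijectivity.
\item \emph{Every semigroup embeds in the semigroup of a bijective solution, and even of a nondegenerate EDS} (Theorem \ref{embed}). So the finite classification does not extend to infinite sets, and quotients are needed in the first statement.
\end{itemize}
We also solve the classification problem for EDS under a finiteness condition.
\begin{itemize}
\item Finite nondegenerate EDS are classified by an exact factorization $\Gamma=GH$ of a finite group, a finite $G$-set $K$ and a $G$-map $K\longrightarrow\Gamma/G$ (Theorem \ref{finite}).
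\item Finite-dimensional nondegenerate linear EDS are classified by a finite-dimensional Hopf algebra and a module (Theorem \ref{linear}).
\end{itemize}

Dyckerhoff and Kapranov \cite[Section 3.7]{DK} interpret bijective solutions as rules for flipping triangulations, or equivalently as $2$-Segal sets with one edge. We observe that EDS play the same role for quadrangulations. We then show how to identify edges of a $2$-Segal set without collapsing its triangles. For the main theorem, this construction is made equivariant by merging orbits of edges in free products. The idea of forcing transitivity in this way is borrowed from the construction of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST}.

The text has four sections. The first one relates EDS to quadrangulations, and the second one contains the two classifications. The third one introduces the construction on polygons and gives the embedding theorem, as well as an application to multiplicative unitaries (Proposition \ref{kac}). The main theorem is proved in the last section.

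\begin{notation}
$\K$ is a field. EDS and solutions are nonempty. If $f$ acts on two factors, $f_{ij}$ is its action on the factors $i$ and $j$ of a triple product, and $\tau$ is the flip. A \emph{subsolution} of $(S,s)$ is a subset $S'$ such that $s(S'\times S')=S'\times S'$. A \emph{quotient} of $(S,s)$ is a bijective solution $(S'',s'')$ with a surjection $f:S\longrightarrow S''$ such that $(f\times f)s=s''(f\times f)$.
\end{notation}

\section{Extended diassociative semigroups}

\subsection{Reminders}

\begin{defi}[\cite{F1}]
An EDS is a set $\Omega$ with four products such that, for any $\alpha,\beta,\gamma\in\Omega$:
\begin{align}
\label{e1}(\alpha\la\beta)\la\gamma&=\alpha\la(\beta\la\gamma)=\alpha\la(\beta\ra\gamma),\\
\label{e2}(\alpha\ra\beta)\la\gamma&=\alpha\ra(\beta\la\gamma),\\
\label{e3}(\alpha\ra\beta)\ra\gamma&=(\alpha\la\beta)\ra\gamma=\alpha\ra(\beta\ra\gamma),\\
\label{e4}\alpha\tr(\beta\la\gamma)&=\alpha\tr\beta,\\
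\label{e5}(\alpha\ra\beta)\tl\gamma&=\beta\tl\gamma,\\
\label{e6}(\alpha\tl\beta)\la((\alpha\la\beta)\tl\gamma)&=\alpha\tl(\beta\la\gamma),\\
\label{e7}(\alpha\tl\beta)\tl((\alpha\la\beta)\tl\gamma)&=\beta\tl\gamma,\\
\label{e8}(\alpha\tl\beta)\ra((\alpha\la\beta)\tl\gamma)&=\alpha\tl(\beta\ra\gamma),\\
\label{e9}(\alpha\tl\beta)\tr((\alpha\la\beta)\tl\gamma)&=\beta\tr\gamma,\\
\label{e10}(\alpha\tr(\beta\ra\gamma))\la(\beta\tr\gamma)&=(\alpha\la\beta)\tr\gamma,\\
\label{e11}(\alpha\tr(\beta\ra\gamma))\tl(\beta\tr\gamma)&=\alpha\tl\beta,\\
\label{e12}(\alpha\tr(\beta\ra\gamma))\ra(\beta\tr\gamma)&=(\alpha\ra\beta)\tr\gamma,\\
\label{e13}(\alpha\tr(\beta\ra\gamma))\tr(\beta\tr\gamma)&=\alpha\tr\beta.
\end{align}
\end{defi}

Exchanging $\la$ with $\ra$ and $\tl$ with $\tr$, and reversing the arguments, gives the opposite EDS. Let us put $V=\varphi_\la$ and $W=\tau\varphi_\ra$. By \cite[Lemma 5]{F1}, the axioms are equivalent to:
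\begin{align}
\label{ra}W_{12}V_{23}&=V_{23}W_{12},\\
\label{rb}V_{23}V_{13}V_{12}&=V_{12}V_{23},&W_{12}W_{13}W_{23}&=W_{23}W_{12},\\
\label{rc}W_{23}V_{13}V_{12}&=V_{13}W_{23},&V_{12}W_{13}W_{23}&=W_{13}V_{12}.
\end{align}

\subsection{Quadrangulations}

We consider the octagon with vertices $0,\ldots,7$. A \emph{face} is a set of $4$ or $6$ vertices whose parities alternate. We write it in increasing order if its smallest vertex is even. Otherwise we move its largest vertex to the first place, as in $4123$.

\begin{defi}
Let $\Omega$ be a set with four products. A \emph{typing} of the octagon is a map $t$ from its quadrilateral faces to $\Omega$ such that, for any hexagonal face $ijklmn$, putting $\alpha=t(ijkl)$ and $\beta=t(ilmn)$:
\begin{equation}\label{hex}
t(ijkn)=\alpha\la\beta,\quad t(klmn)=\alpha\tl\beta,\quad t(ijmn)=\alpha\ra\beta,\quad t(mjkl)=\alpha\tr\beta.
\end{equation}
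\end{defi}

Thus $\varphi_\la$ and $\varphi_\ra$ lead from one of the three quadrangulations of a hexagon to the two others.

\begin{prop}\label{octagon}
$\Omega$ is an EDS if, and only if, for any $\alpha,\beta,\gamma\in\Omega$, there is a typing such that $t(0123)=\alpha$, $t(0345)=\beta$ and $t(0567)=\gamma$.
\end{prop}

\begin{proof}
The six hexagons containing $0$ force all the values of $t$:
\[\begin{array}{|c|c|c|c|c|c|}
\hline \text{hexagon}&\text{pair}&\la&\ra&\tl&\tr\\ \hline
012345&(\alpha,\beta)&0125&0145&2345&4123\\
034567&(\beta,\gamma)&0347&0367&4567&6345\\
012567&(\alpha\la\beta,\gamma)&0127&0167&2567&6125\\
014567&(\alpha\ra\beta,\gamma)&0147&0167&4567&6145\\
012347&(\alpha,\beta\la\gamma)&0127&0147&2347&4123\\
012367&(\alpha,\beta\ra\gamma)&0127&0167&2367&6123\\ \hline
\end{array}\]
The repeated faces are $0127$, $0147$, $0167$, $4123$ and $4567$. The agreement of their values is (\ref{e1})--(\ref{e5}). The rule (\ref{hex}) for the two remaining hexagons, $234567$ and $612345$, is respectively (\ref{e6})--(\ref{e9}) and (\ref{e10})--(\ref{e13}).
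\end{proof}

\section{Classification in the finite case}

\subsection{The EDS of an exact factorization}

\begin{defi}
A \emph{datum} $\calD$ consists of a group $\Gamma$, three nonempty $\Gamma$-sets $Q$, $P$, $E$, and two equivariant maps $e\mapsto e^+$ and $e\mapsto e^-$ from $E$ to $Q$, such that $\Gamma$ acts simply transitively on $Q\times P$.
\end{defi}

Let us choose $(q_0,p_0)\in Q\times P$, with stabilizers $G$ and $H$. The last condition means that $\Gamma=GH$ is an exact factorization, with $Q=\Gamma/G$ and $P=\Gamma/H$. The set $E$ is induced from the $G$-set $K=\{e\mid e^+=q_0\}$. So a datum amounts to an exact factorization, a nonempty $G$-set $K$ and a $G$-map $\theta:K\longrightarrow\Gamma/G$, given by $\theta(e)=e^-$.

\begin{prop}
Let $\EDS(\calD)=(Q\times P\times E\times P)/\Gamma$. Any two elements can be written $\alpha=[q,p,e,p']$ and $\beta=[q,p',f,p'']$, uniquely up to a simultaneous translation. The following products make $\EDS(\calD)$ a nondegenerate EDS:
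\begin{align*}
\alpha\la\beta&=[q,p,e,p''],&\alpha\tl\beta&=[e^+,p',f,p''],\\
\alpha\ra\beta&=[q,p,f,p''],&\alpha\tr\beta&=[f^-,p,e,p'].
\end{align*}
\end{prop}

\begin{proof}
Write three elements as $[q,p_1,e_2,p_3]$, $[q,p_3,e_4,p_5]$ and $[q,p_5,e_6,p_7]$. Put $t(ijkl)=[q',p_j,e_k,p_l]$, where $q'=q$ if $i=0$, $q'=e_i^+$ if $0<i<j$, and $q'=e_i^-$ if $i>l$. This is a typing, so Proposition \ref{octagon} applies.

Given $(q,p,e,p'')$, any element of $\EDS(\calD)$ has a unique representative with first entry $e^+$ and last entry $p''$. Hence $\varphi_\la$ is bijective. For $\varphi_\ra$, we use the first two entries $(f^-,p)$ in the same way.
\end{proof}

\begin{example}\label{matched}
Take $E=Q$ and $e^\pm=e$. Then $x\mapsto[q_0,p_0,xq_0,xp_0]$ is a bijection from $\Gamma$ to $\EDS(\calD)$, which identifies the matched pair solution with $\varphi_\la$. Indeed, if $x=gh$, we represent $y$ by $(q_0,xp_0,gyq_0,gyp_0)$, and we find $x\tl y=h^{-1}y$ and $x\la y=x(h^{-1}y)_G$.
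\end{example}

\subsection{Finite nondegenerate EDS}

\begin{notation}
In a nondegenerate EDS, we define maps from $\Omega$ to $\Omega$ by
\[L_\alpha(\beta)=\alpha\ra\beta,\quad R_\alpha(\beta)=\beta\la\alpha,\quad\lambda_\alpha(\beta)=\alpha\tl\beta,\quad\mu_{\alpha\ra\beta}(\alpha\tr\beta)=\alpha.\]
\end{notation}

\begin{lemma}
For any $\alpha,\beta$ in a nondegenerate EDS:
\begin{gather}
\label{A}L_{\alpha\la\beta}=L_{\alpha\ra\beta}=L_\alpha L_\beta,\qquad R_{\alpha\la\beta}=R_{\alpha\ra\beta}=R_\beta R_\alpha,\\
\label{B}\lambda_{\alpha\ra\beta}=\lambda_\beta,\qquad\lambda_{\alpha\tl\beta}\lambda_{\alpha\la\beta}=\lambda_\beta,\qquad\lambda_\alpha L_\beta=L_{\alpha\tl\beta}\lambda_{\alpha\la\beta},\\
\label{C}\mu_{\beta\la\alpha}=\mu_\beta,\qquad\mu_{\alpha\ra\beta}L_{\alpha\tr\beta}=L_\alpha\mu_\beta,\qquad\mu_{\alpha\tl\beta}=\lambda_\alpha\mu_\beta=\lambda_{\alpha\tr\beta}.
\end{gather}
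\end{lemma}

\begin{proof}
The first line restates (\ref{e3}) and (\ref{e1}), and the second one restates (\ref{e5}), (\ref{e7}) and (\ref{e8}). Let $\gamma\in\Omega$ and write $(\beta,\gamma)=\varphi_\ra(x,y)$, so that $x=\mu_\beta(\gamma)$. Then:
\begin{align*}
\varphi_\ra(x,y\la\alpha)&=(\beta\la\alpha,\gamma)&&\text{by (\ref{e2}) and (\ref{e4})},\\
\varphi_\ra(\alpha\ra x,y)&=(\alpha\ra\beta,(\alpha\tr\beta)\ra\gamma)&&\text{by (\ref{e3}) and (\ref{e12})},\\
\varphi_\ra(\alpha\tl x,(\alpha\la x)\tl y)&=(\alpha\tl\beta,\gamma)&&\text{by (\ref{e8}) and (\ref{e9})}.
\end{align*}
Moreover, $(\alpha\tr\beta)\tl\gamma=\alpha\tl x$ by (\ref{e11}). These four equalities give (\ref{C}).
\end{proof}

\begin{theo}\label{finite}
Let $\Omega$ be a nondegenerate EDS. The following conditions are equivalent:
\begin{enumerate}
\item $\Omega$ is isomorphic to $\EDS(\calD)$ for a datum $\calD$.
\item All the maps $L_\alpha$ and $R_\alpha$ are bijective.
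\end{enumerate}
The datum is then unique up to isomorphism. These conditions hold whenever $\Omega$ is finite.
\end{theo}

\begin{proof}
$2.\Longrightarrow1$. \textit{First step.} We construct $\Gamma$. The set $G=\{L_\alpha\}$ is closed under composition. Solving $\alpha\ra\epsilon=\alpha$ and then $\alpha\ra\beta=\epsilon$, we obtain $L_\epsilon=Id$ and $L_\beta=L_\alpha^{-1}$. So $G$ is a group, and similarly the maps $R_\alpha$ form a group. From $R_\gamma R_\beta=R_{\beta\ra\gamma}$ we deduce that $R_\epsilon=Id$, and that $L_\beta=L_{\beta'}$ implies $R_\beta=R_{\beta'}$.

Both $\varphi_\ra$ and $(\alpha,\beta)\mapsto(\alpha\ra\beta,\alpha)$ are bijective, so each $\mu_\beta$ is bijective. By (\ref{C}) and the surjectivity of $\tl$ and $\tr$, the sets $\{\mu_\beta\}$ and $\{\lambda_\beta\}$ coincide. We denote this set by $H$. For fixed $\beta$, the element $\gamma=\alpha\la\beta$ is arbitrary, and $\lambda_\beta\lambda_\gamma^{-1}=\lambda_{\alpha\tl\beta}$. Hence $H$ is a group. By (\ref{B}), $HG\subseteq GH$, so $\Gamma=GH$ is a group of permutations of $\Omega$.

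The last equality of (\ref{B}), with $\beta=\epsilon$, gives $L_{\alpha\tl\epsilon}=Id$. So if $L_\beta=\lambda_\alpha$, then $L_\beta=L_{\beta\ra\epsilon}=L_{\alpha\tl\epsilon}=Id$. The factorization is therefore exact. We put $Q=\Gamma/G$ and $P=\Gamma/H$, with base points $q_0$ and $p_0$.

\textit{Second step.} Let $E$ be the set of orbits $\overline\beta$ of the group $\{R_\alpha\}$ on $\Omega$. By (\ref{e2}) and (\ref{e6}), $\Gamma$ acts on $E$. We put
\[\pi(\beta)=L_\beta p_0,\qquad\beta^+=L_\beta\lambda_\beta^{-1}q_0,\qquad\beta^-=\mu_\beta q_0.\]
These three maps commute with each $L_\alpha$ by (\ref{A})--(\ref{C}). They commute with each $\lambda_\alpha$, because
\[L_{\alpha\tl\beta}=\lambda_\alpha L_\beta\lambda_{\alpha\la\beta}^{-1},\qquad\lambda_{\alpha\tl\beta}^{-1}=\lambda_{\alpha\la\beta}\lambda_\beta^{-1},\qquad\mu_{\alpha\tl\beta}=\lambda_\alpha\mu_\beta.\]
We also have $L_{\alpha\la\beta}\lambda_{\alpha\la\beta}^{-1}=L_\alpha\lambda_\alpha^{-1}L_{\alpha\tl\beta}$ and $\mu_{\alpha\la\beta}=\mu_\alpha$. So $\alpha^\pm$ only depends on $\overline\alpha$, and we have obtained a datum $\calD$.

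\textit{Last step.} We have $\pi(\alpha\la\beta)=L_\alpha L_\beta p_0$. As $G$ is simply transitive on $P$ and $L_\beta$ determines $R_\beta$, the map $\pi$ sends each orbit bijectively onto $P$. Hence $\Phi(\beta)=[q_0,p_0,\overline\beta,\pi(\beta)]$ defines a bijection from $\Omega$ to $\EDS(\calD)$. For $g=L_\alpha$, we can write $\Phi(\beta)=[q_0,\pi(\alpha),g\overline\beta,g\pi(\beta)]$. Therefore:
\begin{align*}
\Phi(\alpha)\la\Phi(\beta)&=[q_0,p_0,\overline\alpha,g\pi(\beta)]=\Phi(\alpha\la\beta),\\
\Phi(\alpha)\ra\Phi(\beta)&=[q_0,p_0,g\overline\beta,g\pi(\beta)]=\Phi(\alpha\ra\beta),\\
\Phi(\alpha)\tl\Phi(\beta)&=[g\lambda_\alpha^{-1}q_0,gp_0,g\overline\beta,g\pi(\beta)]=\Phi(\lambda_\alpha\beta)=\Phi(\alpha\tl\beta),\\
\Phi(\alpha)\tr\Phi(\beta)&=[\mu_{\alpha\ra\beta}q_0,p_0,\overline\alpha,\pi(\alpha)]=\Phi(\mu_{\alpha\ra\beta}^{-1}\alpha)=\Phi(\alpha\tr\beta).
\end{align*}

$1.\Longrightarrow2$, \textit{and uniqueness}. We identify $(e,p)\in E\times P$ with $[q_0,p_0,e,p]$. The diagonal action of $\Gamma$ on $E\times P$ is free. For $\alpha=(e,p)$, the maps $L_\alpha$, $\lambda_\alpha$ and $\mu_\alpha$ are the actions of the elements $g\in G$ and $h,h'\in H$ such that
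\[gp_0=p,\qquad gh^{-1}q_0=e^+,\qquad h'q_0=e^-.\]
Moreover, $R_\alpha(f,g'p_0)=(f,g'gp_0)$ for any $g'\in G$. So condition 2 holds. All the elements of $G$ and $H$ occur, and the construction above, which involves no choice, gives back $\calD$.

\textit{The finite case.} The bijectivity of $R_\alpha$ follows from \cite[Theorem 2.4]{COV}. Here is a short proof, where we write $\alpha\beta$ for $\alpha\la\beta$. As $\varphi_\la$ is bijective, each element is a product in exactly $|\Omega|$ ways. Summing cardinalities over all pairs, we see that the inclusions $\alpha\beta\Omega\subseteq\alpha\Omega$ and $\Omega\alpha\beta\subseteq\Omega\beta$ are equalities.

Fix $\gamma\in\Omega$. It is a product, so the first equality gives $\epsilon$ with $\gamma\epsilon=\gamma$. For any $\delta$, write $(\gamma,\delta)=\varphi_\la(\alpha,\beta)$. By the second equality, $\beta\in\Omega\beta=\Omega\gamma$, so $\beta\epsilon=\beta$. Then (\ref{e6}) gives $\delta(\gamma\tl\epsilon)=\delta$. Thus $\eta=\gamma\tl\epsilon$ is a right unit, and $\Omega\delta=\Omega\delta\eta=\Omega\eta=\Omega$. So $R_\delta$ is surjective, hence bijective. The opposite EDS gives the result for $L_\delta$.
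\end{proof}

\begin{example}
We have $|\EDS(\calD)|=|\Gamma|\,|K|$. When $G$ is trivial, we recover the family of \cite[Propositions 9 and 10]{F1}, with $\theta$ replaced by its pointwise inverse. For each prime $p$, there are exactly four nondegenerate EDS of cardinality $p$: one with $\Gamma$ trivial, one with $\Gamma=G$ of order $p$, and two with $\Gamma=H$ of order $p$, according to whether the value of $\theta$ is the unit. For $p=2$ and $p=3$, this agrees with the computer results of \cite{F1}.
\end{example}

\subsection{The linear case}

A \emph{nondegenerate linear EDS} is a nonzero vector space $A$ with two automorphisms $V,W$ of $A\otimes A$ satisfying (\ref{ra})--(\ref{rc}).

We shall use the theorem of Davydov \cite[Theorem 5.7]{Da} and Militaru \cite{Mi}. In our conventions, it says the following. If $A$ is nonzero and finite-dimensional and $V$ is an invertible solution of $V_{23}V_{13}V_{12}=V_{12}V_{23}$, then $A$ is a right Hopf module over a finite-dimensional Hopf algebra $B$, with $V(x\otimes y)=xy_{(1)}\otimes y_{(0)}$.

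\begin{theo}\label{linear}
Let $B$ be a finite-dimensional Hopf algebra and $K$ a nonzero finite-dimensional left $B$-module. We give $A=K\otimes B$ the diagonal left action, and the right action and coaction of its second factor. Then
\begin{equation}\label{VW}
V(x\otimes y)=xy_{(1)}\otimes y_{(0)},\qquad W(x\otimes y)=x_{(0)}\otimes x_{(1)}y
\end{equation}
define a nondegenerate linear EDS. Every finite-dimensional nondegenerate linear EDS is obtained from such a pair $(B,K)$, unique up to isomorphism.
\end{theo}

\begin{proof}
The space $A$ is a bimodule and its coaction is a bimodule map. Substituting (\ref{VW}) then gives (\ref{ra})--(\ref{rc}). For example, both sides of the first relation (\ref{rc}) send $x\otimes y\otimes z$ to $xy_{(2)}z_{(1)}\otimes y_{(0)}\otimes y_{(1)}z_{(0)}$. The antipode $S$ of $B$ is bijective, and the inverses of $V$ and $W$ are obtained by applying $S^{-1}$ to the factor in $B$.

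Conversely, let $(A,V,W)$ be given, and let $B$ be provided by the theorem of Davydov and Militaru. Let $r$ be the right action and $(b_i)$ a basis of $B$. We write the coaction as $y\mapsto\sum c_i(y)\otimes b_i$. By the fundamental theorem of Hopf modules, $r$ is injective and the maps $c_i$ are linearly independent. From (\ref{rc}):
\[V_{13}^{-1}W_{23}V_{13}=W_{23}V_{12}^{-1}=W_{13}^{-1}V_{12}^{-1}W_{13}.\]
Hence $W_{23}=\kappa_{13}^{-1}V_{12}^{-1}\kappa_{13}$, where $\kappa=WV^{-1}$. Now $V^{-1}=\sum r(S^{-1}b_i)\otimes c_i$, and $W_{23}$ does not act on the first factor. By the independence of the $c_i$, there is a linear map $\ell:B\longrightarrow\mathrm{End}(A)$ such that
\[\kappa^{-1}\big(r(S^{-1}b)\otimes Id\big)\kappa=Id\otimes\ell(b),\qquad W=\sum c_i\otimes\ell(b_i).\]
The first formula shows that $\ell$ is a left action, and the second one gives (\ref{VW}). Using again the independence of the $c_i$ and the injectivity of $r$, relation (\ref{ra}) says that the two actions commute. The first relation (\ref{rc}) says that
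\[(bz)_{(0)}\otimes(bz)_{(1)}=b_{(1)}z_{(0)}\otimes b_{(2)}z_{(1)}.\]
So $K=A/AB^+$, where $B^+$ is the augmentation ideal, is a left module. The isomorphism of Hopf modules $z\mapsto\overline{z_{(0)}}\otimes z_{(1)}$ from $A$ to $K\otimes B$ is left linear, as required.

Finally, $r(B)$ is the span of the first tensor factors of $V$, so $V$ determines the algebra $B$. It then determines the $c_i$, and hence the coproduct by coassociativity. The map $W$ determines the left action, and thus $K$.
\end{proof}

\section{Polygonal sets}

\subsection{Definition and examples}

A \emph{polygon} is a finite cyclically ordered set with at least two elements. For distinct vertices $a$ and $b$, we denote by $[a,b]$ and $]a,b[$ the closed and open arcs from $a$ to $b$. The pair $\{a,b\}$ is a \emph{diagonal} if both of its open arcs are nonempty. A set of noncrossing diagonals dissects the polygon into \emph{cells}.

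\begin{defi}
A \emph{polygonal set} is a contravariant functor $X$ from polygons, with order-preserving injections, to sets, such that for any diagonal $\{a,b\}$ of a polygon $I$, the restriction
\[X(I)\longrightarrow X([a,b])\times_{X(\{a,b\})}X([b,a])\]
is bijective. The elements of $X(\{a,b\})$ are called \emph{edges}. We say that $X$ is \emph{reduced} if $X(\{a,b\})$ is a singleton.
\end{defi}

These are the cyclic $2$-Segal sets of \cite{DK}, without vertices and degeneracies. By induction, elements given on the cells of a dissection glue uniquely if they agree on its diagonals.

\begin{prop}\label{reduced}
If $X$ is a reduced polygonal set, $\Omega=X(\{0,1,2,3\})$ is a nondegenerate EDS.
\end{prop}

\begin{proof}
Each of the three quadrangulations of the hexagon identifies $X(\{0,\ldots,5\})$ with $\Omega^2$. So (\ref{hex}) defines four products, for which $\varphi_\la$ and $\varphi_\ra$ are bijective. Any three elements, placed on $0123$, $0345$ and $0567$, glue to an element of $X(\{0,\ldots,7\})$. Its restrictions form a typing, and Proposition \ref{octagon} applies.
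\end{proof}

\begin{example}\label{ptolemy}
Let $X(I)$ be the set of families of positive rational numbers $x_{ab}=x_{ba}$, for $a\neq b$ in $I$, up to a common factor, such that
\[x_{ac}x_{bd}=x_{ab}x_{cd}+x_{ad}x_{bc}\]
whenever $a,b,c,d$ are cyclically ordered. Before taking the quotient, the values on the sides and diagonals of a triangulation are free coordinates \cite{Pe}. So $X$ is a reduced polygonal set. Its triangles give Kashaev's coordinates \cite{Ka}.

On the associated EDS, put $f=x_{13}/x_{03}$. The relation for $0,1,3,5$ gives $x_{15}/x_{05}>x_{13}/x_{03}$, that is to say
\begin{equation}\label{grow}
f(\alpha\la\beta)>f(\alpha).
\end{equation}
In particular, $\la$ has no idempotent, and this EDS does not come from a datum.
\end{example}

Recall from \cite{BS1} that a unitary $\mathbf V$ on the tensor square of a Hilbert space is \emph{multiplicative} if $\mathbf V_{12}\mathbf V_{13}\mathbf V_{23}=\mathbf V_{23}\mathbf V_{12}$. It is \emph{irreducible} if there is a unitary involution $U$ such that $(\tau(1\otimes U)\mathbf V)^3=1$, and such that $\widehat{\mathbf V}=\tau(U\otimes1)\mathbf V(U\otimes1)\tau$ and its conjugate by $U\otimes U$ are multiplicative. If $\mathbf V$ is regular \cite{BS1} or manageable \cite{Wo}, the closed span of its slices $(Id\otimes\omega)(\mathbf V)$ is a $C^*$-algebra. Irreducibility alone does not imply this.

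\begin{prop}\label{kac}
Let $\Omega$ be the EDS of Example \ref{ptolemy}. The operator $\mathbf V\xi=\xi\circ\varphi_\la$ on $\ell^2(\Omega^2)$ is an irreducible multiplicative unitary, and the closed span of its slices is not self-adjoint. So it is neither regular nor manageable.
\end{prop}

\begin{proof}
It is multiplicative by (\ref{rb}). Let $U$ be induced by the half-turn $u$ of the quadrilateral. We denote the restrictions of a hexagon by their faces. The map $(Id\times u)\tau\varphi_\la$ sends $(0123,0345)$ to $(2345,2501)$. It is a rotation by a third of a turn, so $(\tau(1\otimes U)\mathbf V)^3=1$.

The map $\tau(u\times Id)\varphi_\la(u\times Id)\tau$ sends $(4123,0145)$ to $(0123,0345)$, so it is $W^{-1}$. By (\ref{rb}) it satisfies the pentagon equation. Hence $\widehat{\mathbf V}$ and its conjugate by $U\otimes U$ are multiplicative.

By (\ref{grow}), the coefficient of a slice at $(\alpha,\gamma)$ vanishes unless $f(\gamma)>f(\alpha)$. A nonzero space of such operators is not self-adjoint.
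\end{proof}

\subsection{Identification of edges}

Let $X$ be a polygonal set. We fix an equivalence relation on each $X(\{a,b\})$, compatible with the bijections between sets of two elements.

\begin{defi}
A \emph{quilt} on a polygon $J$ with at least three vertices is a set of noncrossing diagonals, called \emph{walls}, with a label $x_C\in X(C)$ for each cell $C$. We require that the two edges induced on any wall are equivalent but distinct. A quilt on a polygon with two vertices is an equivalence class of edges.

Let $I\subseteq J$ be a polygon. A wall \emph{separates} $I$ if both of its open arcs meet $I$. We denote by $J_I$ the union of $I$ and of the ends of the walls separating $I$. The quilt is \emph{tight over} $I$ if all its walls separate $I$ and $J_I=J$.
\end{defi}

We shall use the following observation.
\begin{quote}
$(*)$ If an open arc of a wall misses $I$, then it misses $J_I$.
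\end{quote}
Indeed, a wall with an end in this arc has both ends in its closure, so it does not separate $I$.

The \emph{reduction} of a quilt to $I$ is the following quilt on $J_I$, which is tight over $I$. We keep the walls separating $I$. By $(*)$, no wall of the original quilt separates a new cell. So each new cell lies in an old one, whose label we restrict. This old cell is unique, unless $J_I$ consists of the two ends of a wall, and then both choices give the same class. Reductions are transitive.

Let $X^\sharp(I)$ be the set of quilts tight over $I$, up to isomorphisms fixing $I$. Such an isomorphism is unique when it exists. Reduction makes $X^\sharp$ a functor, and quilts without walls give a morphism $\iota:X\longrightarrow X^\sharp$.

\begin{prop}\label{quilt}
\begin{enumerate}
\item $X^\sharp$ is a polygonal set. The morphism $\iota$ identifies equivalent edges, and is injective on $X(I)$ if $|I|\geqslant3$.
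\item Any morphism of polygonal sets $c:X\longrightarrow N$ which identifies equivalent edges extends canonically to $X^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Only the gluing property needs a proof. Let $\{a,b\}$ be a diagonal of $I$, with closed arcs $I_1=[a,b]$ and $I_2=[b,a]$. Let $\xi_1$ and $\xi_2$ be quilts on $J_1$ and $J_2$, tight over $I_1$ and $I_2$. We assume that they have the same reduction $\xi_0$ to $\{a,b\}$, with polygon $J_0$. We look for the quilts $\xi$ tight over $I$ which reduce to $\xi_1$ and $\xi_2$.

A wall of $\xi_1$ cannot have both ends in $[b,a]$, as it would not separate $I_1$. So it is a wall of $\xi_0$ or has both ends in $[a,b]$. Hence $J_1\setminus J_0$ lies in $]a,b[$, and similarly $J_2\setminus J_0$ lies in $]b,a[$.

A wall of $\xi$ other than $\{a,b\}$ either separates $\{a,b\}$, or has both ends in $[a,b]$ and separates $I_1$, or has both ends in $[b,a]$ and separates $I_2$. Consequently, the polygon $J$ of $\xi$ must consist of the arc $[a,b]$ of $J_1$ and of the arc $[b,a]$ of $J_2$. Its walls must be those of $\xi_1$ and $\xi_2$, which do not cross, and possibly $\{a,b\}$. With these walls, the reduction to $I_i$ has the polygon and the walls of $\xi_i$. It remains to choose the labels.

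\textit{First case: $\xi_0$ has no wall.} Then $\{a,b\}$ is a side of $J_1$ and of $J_2$. It belongs to cells $C_1$ and $C_2$, which induce equivalent edges on it. If these edges are distinct, $\{a,b\}$ has to be a wall, and this determines $\xi$. If they are equal, $\{a,b\}$ cannot be a wall. Then $C_1\cup C_2$ is a cell, and the gluing property of $X$ gives it a unique suitable label.

\textit{Second case: $\xi_0$ has a wall.} This wall crosses $\{a,b\}$, which is therefore not a wall of $\xi$. By $(*)$, each wall which is not in $\xi_0$ lies in the arc joining two consecutive vertices of $J_0$. Such an arc is contained in exactly one of $[a,b]$ and $[b,a]$. A cell of $J$ contained in such an arc is a cell of $\xi_1$ or of $\xi_2$, and keeps its label.

Any other cell $C$ is obtained from a cell $C_0$ of $\xi_0$ by attaching polygons along some of its sides. The cell $C_1=C\cap J_1$ of $\xi_1$ consists of $C_0$ and of the polygons attached in $[a,b]$. The cell $C_2=C\cap J_2$ of $\xi_2$ consists of $C_0$ and of the others. Gluing these polygons one at a time, we obtain
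\[X(C)=X(C_1)\times_{X(C_0)}X(C_2).\]
So $C$ has a unique suitable label. The condition on each wall holds, because it holds in $\xi_1$ or in $\xi_2$.

2. For a quilt on $J$, the elements $c(x_C)$ agree on the walls. They glue to a unique element of $N(J)$, which we restrict to $I$. By uniqueness, this is compatible with reductions.
\end{proof}

\subsection{The embedding theorem}

\begin{theo}\label{embed}
\begin{enumerate}
\item Any nonempty polygonal set has a morphism to a reduced one which is injective on all the polygons with at least three vertices.
\item Any semigroup embeds in $(\Omega,\la)$ for a nondegenerate EDS $\Omega$. In particular, it embeds in the semigroup of a bijective solution of the pentagon equation.
\end{enumerate}
\end{theo}

\begin{proof}
1. Put $X_0=X$ and $X_{n+1}=X_n^\sharp$, where all the edges of $X_n$ are declared equivalent. Direct limits commute with fibre products, so the direct limit is a polygonal set. It is reduced, as any two edges of $X_n$ are identified in $X_{n+1}$.

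2. Adding a unit and a zero, we can assume that the semigroup is a monoid $M$ with zero. Let $X$ be its cyclic nerve. An element of $X(I)$ attaches an element of $M$ to the step from each vertex to its successor, and restriction multiplies these elements along arcs. This is a polygonal set. Indeed, the labels of the steps of $I$ are free, and compatibility on $\{a,b\}$ only prescribes the label of the additional step of each of the two pieces.

By the first point and Proposition \ref{reduced}, $X(\{0,1,2,3\})=M^4$ is contained in a nondegenerate EDS. Let $\alpha_m=(0,1,m,0)$. The hexagon with labels $(0,1,m,1,m',0)$ restricts to $\alpha_m$ on $0123$, to $\alpha_{m'}$ on $0345$ and to $\alpha_{mm'}$ on $0125$. So $\alpha_m\la\alpha_{m'}=\alpha_{mm'}$.
\end{proof}

\section{Structure of bijective solutions}

\begin{theo}\label{main}
Every bijective solution of the pentagon equation is a quotient of a subsolution of a matched pair solution.
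\end{theo}

We fix a bijective solution $(S,s)$ and write $s(x,y)=(xy,x*y)$. We shall build a simplicial complex whose triangles are labelled by $S$, with a group acting simply transitively on its edges. The orbits of triangles will form the required subsolution.

\subsection{Labelled complexes}

A \emph{labelled order} on a finite set is a total order, with elements $x_{ijk}\in S$ for $i<j<k$, such that
\[s(x_{ijk},x_{ikl})=(x_{ijl},x_{jkl})\qquad\text{if }i<j<k<l.\]
For a polygon $I$, let $N(I)$ be the set of labelled orders inducing its cyclic order. The next lemma is a form of the correspondence of \cite[Section 3.7]{DK}.

\begin{lemma}
$N$ is a polygonal set.
\end{lemma}

\begin{proof}
On $0<\ldots<n$, arbitrary labels $y_i=x_{0,i,i+1}$ extend uniquely, by $x_{0ij}=y_i\ldots y_{j-1}$ and $x_{ijk}=x_{0ij}*x_{0jk}$. The condition for $0<i<j<k<l$ is the pentagon equation. Any two triangulations are related by flips, which act on labels by $s^{\pm1}$. So the labels of any triangulation are free coordinates, and labels glue uniquely along a diagonal $\{a,b\}$.

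The total orders also glue uniquely. If, say, $a<b$, the order on $[a,b]$ is the one starting at $a$. The order on $[b,a]$, like the order on $I$, is then given by the choice of a cut in the arc from $b$ to $a$.
\end{proof}

\begin{defi}
A \emph{model} consists of a group $\Gamma$, three $\Gamma$-sets $Z,Q,P$ with equivariant maps $Q\longrightarrow Z\longleftarrow P$, and an invariant simplicial complex $Y$ on $Z$ with at least one edge. Each simplex has a labelled order, compatibly with inclusions and with $\Gamma$. We require:
\begin{description}
\item[(M1)] Let $Y(I)$ be the set of isomorphisms of polygons from $I$ onto a simplex. Then $I\mapsto Y(I)$ is a polygonal set.
\item[(M2)] Each edge $z<z'$ is equivariantly given a source $\sigma(z,z')\in Q$ above $z$ and a target $\rho(z,z')\in P$ above $z'$. In any triangle $z<z'<z''$, we have $\sigma(z,z')=\sigma(z,z'')$ and $\rho(z,z'')=\rho(z',z'')$.
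\item[(M3)] $\Gamma$ acts freely on $Q\times P$.
\end{description}
\end{defi}

An edge is determined by its source and its target, and $\Gamma$ acts freely on edges.

\begin{example}\label{start}
Take $\Gamma$ trivial and $Z=Q=P=S\times\{0,1,2\}$. Let $Y$ be the disjoint union of the triangles $\{x\}\times\{0<1<2\}$, each labelled by its element $x$. This is a model. For (M1), both sides of the gluing condition are empty, since a triangle cannot lie on both sides of one of its edges.
\end{example}

\subsection{Merging the orbits of edges}

\begin{prop}\label{step}
Any model $(\Gamma,Z,Q,P,Y)$ is contained in a model $(\Gamma',Z',Q',P',Y')$ such that all the edges of $Y$ lie in the same $\Gamma'$-orbit.
\end{prop}

\begin{proof}
\textit{First step: a tree.} Let $(e_i)_{i\in\Lambda}$ represent the orbits of edges, and let $i_0\in\Lambda$. Let $\Gamma'$ be the free product of $\Gamma$ with the free group on symbols $t_i$, $i\neq i_0$, and put $t_{i_0}=1$. We induce $Z,Q,P,Y$ from $\Gamma$ to $\Gamma'$. This gives a disjoint union of \emph{copies} of the model, indexed by $\Gamma'/\Gamma$. We denote the induced complex by $\widetilde Y$; it satisfies (M1).

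Each edge of $\widetilde Y$ is uniquely written $gt_ie_i$, with $g\in\Gamma'$. The sets $\{gt_ie_i\mid i\in\Lambda\}$ will be called \emph{classes}. Let $T$ be the graph whose vertices are the copies and the classes, in which each edge of $\widetilde Y$ joins its copy to its class. By the normal form in free products, $T$ is a tree. It is the Bass--Serre tree \cite{Se} of two vertices, with groups $\Gamma$ and $1$, joined by edges indexed by $\Lambda$. The group $\Gamma'$ acts freely on the edges of $T$ and simply transitively on the classes.

For any two edges of the same class, we identify their first ends, their second ends, their sources and their targets. This defines quotients $Z',Q',P'$ of the induced sets, with maps $Q'\longrightarrow Z'\longleftarrow P'$. The two ends of an edge are distinct, so a shortest chain of identifications follows a path of $T$ without backtracking. Hence each copy injects into the quotient. Moreover, for any element $z$ of $Z'$, $Q'$ or $P'$, the copies and the classes in which $z$ occurs form a subtree $T_z$. We call \emph{bridge} the shortest path between two disjoint subtrees.

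\textit{Second step: the simplices.} Two elements of $\widetilde Y(\{a,b\})$ are declared equivalent if their images are in the same class and if they order $\{a,b\}$ in the same way. By Proposition \ref{quilt}, we obtain a polygonal set $\widetilde Y^\sharp$ with an action of $\Gamma'$ and an invariant morphism to $N$. Let us prove that it comes from a simplicial complex on $Z'$.

Consider a quilt on $J$. Each cell is a simplex of a copy, and each wall gives a class. The cells agree in $Z'$ on the ends of the walls, so they define a map $a\mapsto z_a$ from $J$ to $Z'$. The incidence tree of the cells and walls is sent to $T$. This map is locally injective, because the two edges on a wall are distinct, and distinct walls of a cell are distinct edges of its copy. So it is injective.

Let $a\neq b$ in $J$. If they lie in a common cell, then $z_a\neq z_b$ and $T_{z_a}$ meets $T_{z_b}$. Otherwise, the walls separating $\{a,b\}$ give a path
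\[C_0,w_1,C_1,\ldots,w_k,C_k,\qquad a\in C_0\setminus w_1,\quad b\in C_k\setminus w_k.\]
The subtree $T_{z_a}$ contains the first vertex of this path but not the second one, and $T_{z_b}$ has the same property at the other end. So these subtrees are disjoint, and the path is their bridge. In particular, $J\longrightarrow Z'$ is injective.

Now assume that the quilt is tight over $I$, and let $F$ be the image of $I$. We claim that $F$ determines the quilt, up to isomorphism.
\begin{itemize}
\item Suppose that there is a wall. Each wall separates a pair of vertices of $I$. So the incidence tree is the union of the bridges between the subtrees $T_z$, $z\in F$. The cell situated in a copy $v$ has as vertices the ends of its walls and the points of $F$ occurring in $v$. Indeed, if such a point comes from another cell, its subtree contains the path to that cell, so it is an end of the first wall on this path. Thus $F$ determines the cells and their gluing.
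\item Suppose that there is no wall, which happens exactly when there is no bridge. The quilt is then given by the simplex $F$ of a copy. If $F$ is also a simplex of another copy, all the classes on the path between these copies have $F$ among their ends. So $|F|=2$. Two edges of a copy cannot have the same ends, so the path contains a single class. The two edges are therefore equivalent, and give the same quilt.
\end{itemize}
Hence the sets $F$ form a simplicial complex $Y'$ on $Z'$, whose associated functor is $\widetilde Y^\sharp$. This proves (M1). The labelled orders are given by the morphism to $N$.

\textit{Third step: sources and targets.} Consider a quilt on $J$, totally ordered by gluing the orders of its cells, and let $a\in J$ be nonmaximal. We claim that all the edges $a<b$ contained in cells have the same source in $Q'$. We proceed by induction on $b$. If $b$ is not the successor of $a$, then either the cell has a vertex $b'$ with $a<b'<b$, or $\{a,b\}$ is a wall and the cell on its other side has such a vertex. The two edges on a wall have the same source in $Q'$. So (M2), applied to $a<b'<b$, reduces the claim to $b'$.

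This common value is unchanged by a reduction in which $a$ remains a nonmaximal vertex. We take it as the source of the edges of $Y'$ starting from $z_a$ in this quilt. Targets are defined symmetrically, and (M2) holds for $Y'$.

\textit{Last step: freeness.} Let $g\in\Gamma'$ fix $(q,p)\in Q'\times P'$. It preserves $T_q$ and $T_p$. If they are disjoint, $g$ fixes the edges of their bridge, so $g=1$.

Otherwise, $g$ preserves the subtree $T_q\cap T_p$. This subtree contains at most one class, since two edges of a copy cannot have the same source and the same target. If it contains a class, $g$ fixes this class, so $g=1$. If not, it is a single copy. Then $g$ belongs to the corresponding conjugate of $\Gamma$, and $g=1$ by (M3) for this copy.

So we have a model, which contains the initial one as its base copy. The edges of $Y$ are sent to classes, and the classes form a single orbit.
\end{proof}

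\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{First step.} We start from Example \ref{start} and iterate Proposition \ref{step}. The union of the resulting sequence is a model $(\Gamma,Z,Q,P,Y)$, in which $\Gamma$ acts simply transitively on edges. Every element of $S$ labels a triangle.

Let $\Sigma$ be the set of orbits of triangles. Two orbits can be represented by $z_0<z_1<z_2$ and $z_0<z_2<z_3$, uniquely up to a simultaneous translation. By (M1), these triangles glue to a simplex $z_0<z_1<z_2<z_3$. We put
\[\widetilde s\big([z_0z_1z_2],[z_0z_2z_3]\big)=\big([z_0z_1z_3],[z_1z_2z_3]\big).\]
Gluing along the other diagonal shows that $\widetilde s$ is a bijection of $\Sigma^2$. The labels give a surjection $\Sigma\longrightarrow S$, which intertwines $\widetilde s$ and $s$. It remains to embed $(\Sigma,\widetilde s)$ in a matched pair solution.

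\textit{Second step.} Let $q_0$ and $p_0$ be the source and the target of an edge, and let $G_0$ be the stabilizer of $q_0$. Put $P^*=P\sqcup\Gamma$, and let $\Gamma^*$ be the group of all the permutations of $P^*$. It contains $\Gamma$.

By (M3), $G_0$ acts freely on $P^*$. So $P^*$ is isomorphic, as a $G_0$-set, to $G_0\times O$ for a nonempty set $O$. Choosing a group structure on $O$, we obtain a subgroup $G=G_0\times O$ of $\Gamma^*$ which contains $G_0$ and is simply transitive on $P^*$. If $H$ is the stabilizer of $p_0$ in $\Gamma^*$, then $\Gamma^*=GH$ is an exact factorization. We put $Q^*=\Gamma^*/G$.

\textit{Last step.} All the sources lie in the orbit $\Gamma q_0$, which we send to $Q^*$ by $gq_0\mapsto gG$. We describe the matched pair solution on $\Gamma^*$ as in Example \ref{matched}. Let $\Psi$ send the orbit of a triangle to
\[\big[\sigma(z_0,z_1),\rho(z_0,z_1),\sigma(z_1,z_2),\rho(z_1,z_2)\big]\in(Q^*\times P^*\times Q^*\times P^*)/\Gamma^*.\]
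In a simplex $z_0<\ldots<z_3$, by (M2), $\sigma(z_i,z_j)$ only depends on $i$ and $\rho(z_i,z_j)$ only depends on $j$. We denote them by $\sigma_i$ and $\rho_j$. Then
\[\varphi_\la\big([\sigma_0,\rho_1,\sigma_1,\rho_2],[\sigma_0,\rho_2,\sigma_2,\rho_3]\big)=\big([\sigma_0,\rho_1,\sigma_1,\rho_3],[\sigma_1,\rho_2,\sigma_2,\rho_3]\big),\]
so $\Psi$ intertwines $\widetilde s$ and $\varphi_\la$.

Finally, consider two orbits with the same image, represented by triangles with the same edge $z_0<z_2$. An element of $\Gamma^*$ relating their quadruples fixes $(\sigma_0,\rho_2)\in Q^*\times P^*$, so it is trivial. The two triangles therefore have the same $\rho_1\in P$, and hence the same vertex $z_1$. So $\Psi$ is injective.
\end{proof}

Bijective solutions form a variety of algebras, whose four operations are the components of $s$ and $s^{-1}$.

\begin{cor}
Matched pair solutions generate the variety of bijective solutions. Every free bijective solution embeds in a matched pair solution.
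\end{cor}

\begin{proof}
Identities pass to subsolutions and to quotients. A surjective morphism onto a free object has a section.
\end{proof}

\begin{remark}
Both operations of Theorem \ref{main} are needed, even if products with identity solutions are allowed, as in \cite{COV}. The semigroup of such a product has an idempotent, and its right translations are bijective. So its quotients have an idempotent, which excludes Example \ref{ptolemy}. Its subsolutions are right cancellative, which by Theorem \ref{embed} fails for some bijective solutions.
\end{remark}

\begin{remark}
Theorem \ref{main} applies separately to the solutions $V$ and $W^{-1}$ of a nondegenerate EDS. We do not know whether every nondegenerate EDS, with its four products taken together, is a quotient of a nondegenerate sub-EDS of some $\EDS(\calD)$.
\end{remark}

\end{document}
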